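# A short proof that $k$-strong tournaments have sparse $k$-strong spanning subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kim, Kim and Suh proved that every strongly $k$-connected tournament on $n$ vertices has a strongly $k$-connected spanning subgraph with at most $kn+750k^2\log_2(k+1)$ arcs, and that one can be found in polynomial time. Kang improved the bound to $kn+800k^2$. We give a short, self-contained proof of the bound $kn+80k^2$, again with a polynomial-time algorithm. The only results we quote are the theorems of Menger and König.

## 1. Introduction

A digraph is *$k$-strong*, or *strongly $k$-connected*, if it has more than $k$ vertices and remains strongly connected after the deletion of any set of fewer than $k$ vertices. A $k$-strong digraph on $n$ vertices has at least $kn$ arcs. Bang-Jensen [1] asked whether there is a function $g$ such that every $k$-strong tournament on $n$ vertices has a $k$-strong spanning subgraph with at most $kn+g(k)$ arcs. The following results are known.

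- An example of Bang-Jensen, Huang and Yeo [2] shows that $g(k)\ge k(k-1)/2$ is necessary.
- Kang, Kim, Kim and Suh [6] answered the question with $g(k)=750k^2\log_2(k+1)$.
- Kang [5] obtained $g(k)=800k^2$ as a case of a theorem on dense digraphs. To our knowledge this is the best previous bound for all tournaments.
- Zhou, Bang-Jensen and Yan [7] obtained $98k^2+38k+3$ as a case of a theorem on split digraphs, under the extra assumption that all in- and out-degrees are at least $26k+15$.

We prove the following.

**Theorem.** *For every $k\ge1$, every $k$-strong tournament on $n$ vertices has a $k$-strong spanning subgraph with at most $kn+80k^2$ arcs. Such a subgraph can be found in polynomial time.*

This implies the main theorem of [6] for all $k$ and $n$, and it improves the tournament bounds of [5] and [7].

**What is new.** The main contribution is the simpler proof. The earlier proofs route paths through specially constructed dominating structures. The proof in [6] builds $6k-2$ transitive dominating sets of logarithmic size with controlled degrees. It then needs a long case analysis to enter and leave these sets cheaply, a partition of the vertices into five parts, and a separate construction for $n\le100k\log_2(k+1)$. The proof in [5] uses almost dominating transitive subtournaments, and the proof in [7] uses nearly dominating sets.

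We construct no dominating sets. We take a local median order of the whole tournament and use fixed intervals at its two ends. Two short counts (Lemmas 1 and 2) show that these intervals can be reached robustly and cheaply. They have only $O(k)$ vertices, so we can keep every arc inside them, and leaving them becomes trivial.

**What is borrowed.** We keep two ideas from [6]. One is the matching argument of Lemma 3. The other is that a vertex on a path without shortcuts needs only $k-1$ further out-arcs. The interval count in Lemma 1 appears in Benford and Montgomery's proof of a related statement [3, Lemma 2.9]. Fans of short paths are also used in [7], where they are obtained differently. All of these steps are proved in full below.

**Notation and tools.** Paths are directed, and $[i,j]=\{i,i+1,\dots,j\}$. We write $N^+,N^-$ for out- and in-neighbourhoods, and $d^+$ for out-degree. A *fan from $v$* is a family of nontrivial paths that start at $v$ and pairwise share only $v$. A set of arcs is a *matching* if no two have the same tail and no two have the same head. In particular, the arcs of a family of vertex-disjoint paths form a matching. We use the two classical theorems in the following forms.

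- **Menger.** If $A,A'$ are disjoint $k$-sets of vertices in a $k$-strong digraph, there are $k$ vertex-disjoint paths from $A$ to $A'$.
- **König.** If $M$ is a largest matching in a set $F$ of arcs, there are vertex sets $C,C'$ with $|C|+|C'|=|M|$ such that every arc of $F$ has its tail in $C$ or its head in $C'$.

## 2. Three lemmas

A *local median order* of a tournament (see Havet and Thomassé [4]) is a numbering of its vertices as $1,\dots,n$ such that, for all $i<j$,

$$
|N^+(i)\cap[i+1,j]|\ge\frac{j-i}{2}
\qquad\text{and}\qquad
|N^-(j)\cap[i,j-1]|\ge\frac{j-i}{2}. \tag{1}
$$

An arc $ij$ is *forward* if $i<j$. To find a local median order, start with any order. If the first inequality fails, move $i$ to just after $j$. If the second fails, move $j$ to just before $i$. Each move increases the number of forward arcs, so at most $\binom n2$ moves are made.

In Lemmas 1 and 2, $T$ is a tournament numbered in a local median order.

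**Lemma 1.** *Let $I=[i,j]$ be an interval of vertices, and let $S$ be a vertex set with $i,j\notin S$ and $3|S|<|I|$. Then $T[I]-S$ contains a path from $i$ to $j$.*

*Proof.* Let $R$ be the set of vertices reachable from $i$ in $T[I]-S$, and let $U=I\setminus(R\cup S)$. No arc goes from $R$ to $U$. Suppose that $j\in U$.

Each maximal interval $J$ of $I\setminus U$ is immediately followed by a vertex of $U$. By (1), at least half of $J$ consists of in-neighbours of that vertex, and these lie in $S$. Hence $|J\cap R|\le|J\cap S|$, and summing over $J$ gives $|R|\le|S|$.

Likewise, each maximal interval of $I\setminus R$ is immediately preceded by a vertex of $R$, whose out-neighbours in that interval lie in $S$. This gives $|U|\le|S|$. So $|I|\le3|S|$, a contradiction. ∎

**Lemma 2.** *Let $W=[p+1,q]$ be an interval of $3k$ vertices, and let $v\le p$. Then there is a fan from $v$ consisting of $k$ paths of length at most $2$ that end in $W$.*

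*Proof.* Start with all arcs from $v$ to $W$, and extend this fan by paths of length $2$ ending in $W$ for as long as possible. Suppose that we finish with $t<k$ paths. Each has exactly one vertex in $W$, so the first unused vertex $z$ of $W$ satisfies $z\le p+t+1$.

Let $Q$ be the set of the $t$ vertices that immediately follow $v$ on the paths. Since $N^+(v)\cap W\subseteq Q$, both of the sets

$$
\big(N^+(v)\cap[v+1,q]\big)\setminus Q
\qquad\text{and}\qquad
N^-(z)\cap[v,z-1]
$$

lie in $[v+1,z-1]$. They are disjoint: a common vertex $x$ would lie outside $Q\cup W$, so we could add the path $vxz$ to the fan. By (1),

$$
\frac{q-v}{2}-t+\frac{z-v}{2}\le z-v-1 .
$$

Thus $q\le z+2t-2<p+3k$, a contradiction. ∎

**Lemma 3.** *Let $T$ be a tournament on $m$ vertices, let $M_0$ be a matching, and let $r\ge0$ be an integer. Then $T$ has an acyclic spanning subgraph that uses no arc of $M_0$, has all in- and out-degrees at most $r$, and has at least $rm-r(r+2)$ arcs.*

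*Proof.* Number $T$ in a local median order. For $d=1,\dots,r$, let $M_d$ be a largest matching among the forward arcs outside $M_0\cup\dots\cup M_{d-1}$. Since $\sum_{d=1}^r(2d+1)=r(r+2)$, the union $M_1\cup\dots\cup M_r$ is as required once we show that $|M_d|\ge m-2d-1$.

Take $C,C'$ for $M_d$ from König's theorem. Let $i\ge1$ be the least integer not in $C$, and let $j\le m$ be the greatest integer not in $C'$. If $i\ge j$, then $|M_d|\ge(i-1)+(m-j)\ge m-1$.

Suppose that $i<j$. At most $d$ arcs leaving $i$ lie in earlier matchings, so by (1) the set $C'$ contains at least $(j-i)/2-d$ vertices of $[i+1,j]$. Likewise $C$ contains at least $(j-i)/2-d$ vertices of $[i,j-1]$. Hence

$$
|M_d|\ge(i-1)+(m-j)+(j-i-2d)=m-2d-1. \qquad ∎
$$

## 3. Proof of the theorem

Let $T$ be a $k$-strong tournament on $V=[1,n]$, numbered in a local median order. If $n<8k$, then $T$ itself has fewer than $4kn<kn+24k^2$ arcs. So assume that $n\ge8k$, and put

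$$
A=[n-k+1,\,n],\qquad L=[n-4k+1,\,n],\qquad W=[n-7k+1,\,n-4k].
$$

Let $A'=[1,k]$ and $L'=[1,4k]$ be the mirror images of $A$ and $L$. Note that $L\cap L'=\emptyset$.

We will join $A$ to $A'$ by $k$ disjoint paths. We then arrange that, after fewer than $k$ vertices are deleted, every remaining vertex can reach each remaining vertex of $A$ and can be reached from each remaining vertex of $A'$.

### The construction

By Menger's theorem there are $k$ vertex-disjoint paths from $A$ to $A'$. Let $P$ be their union. By taking shortcuts for as long as possible, we may assume:

$$
\text{no vertex of } P \text{ has an out-neighbour in } T \text{ later on its own path, except its successor.} \tag{2}
$$

Split $V\setminus(L\cup L')$ into the set $X$ of vertices on $P$ and the set $Y$ of vertices not on $P$. Apply Lemma 3 to $T[X]$ with $r=k-1$ and to $T[Y]$ with $r=k$, taking $M_0$ to be the arcs of $P$ inside the set in question. Let $H$ be the union of the two resulting subgraphs, with the vertices of $L\cup L'$ added as isolated vertices. Then $H$ is acyclic and shares no arc with $P$.

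Call a vertex $v$ *exempt* if $v\in X$ and $d_H^+(v)=k-1$. Let $E^+$ consist of the following arcs.

**(a)** All arcs of $T[W\cup L]$.

**(b)** For each $v\in L$, any $k$ arcs from $v$ to $V\setminus L$, or all such arcs if there are fewer than $k$.

**(c)** For each non-exempt $v\notin W\cup L$, the arcs of a fan from $v$ consisting of $k-d_H^+(v)$ paths of length at most $2$ that end in $W$ and avoid $N_H^+(v)$.

The fans in (c) exist because at most $d_H^+(v)$ of the $k$ paths given by Lemma 2 meet $N_H^+(v)$.

### Connectivity

**Claim.** *Let $S\subseteq V$ with $|S|<k$, and let $a\in A\setminus S$. Then every vertex of $G=(P\cup H\cup E^+)-S$ can reach $a$ in $G$.*

*Proof.* Call a vertex of $G$ *bad* if it cannot reach $a$ in $G$. Every vertex reachable in $G$ from a bad vertex is bad.

*Step 1: no vertex of $W$ is bad.* For $w\in W\setminus S$, the interval $[w,a]$ lies in $W\cup L$ and has more than $3k$ vertices. So Lemma 1 and (a) give a path from $w$ to $a$ in $G$.

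*Step 2: every bad non-exempt vertex $v\notin L$ has a bad out-neighbour in $H$.* By Step 1, $v\notin W$. The arcs of $H$ leaving $v$ and the paths chosen for $v$ in (c) together form a fan of $k$ paths. One of them avoids $S$, and its last vertex is therefore bad. By Step 1 this vertex is not in $W$, so it is in $N_H^+(v)$.

In particular no vertex of $A'$ is bad, since these vertices are non-exempt and isolated in $H$.

*Step 3: no vertex outside $L$ is bad.* Suppose otherwise. Since $H$ is acyclic and has no arc entering $L$, some bad vertex $v\notin L$ has no bad out-neighbour in $H$. Then $N_H^+(v)\subseteq S$. By Step 2, $v$ is exempt, so $v$ lies on $P$ and $S=N_H^+(v)$.

Follow $P$ from $v$ to $A'$. By (2), the only out-neighbour of $v$ on this route is its successor. The successor is not in $N_H^+(v)$, because $H$ and $P$ share no arc. So the route avoids $S$, and it ends at a bad vertex of $A'$. This contradicts Step 2.

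*Step 4: no vertex of $L$ is bad.* Let $v\in L\setminus S$. Since $T$ is $k$-strong, $T-S$ contains a path from $v$ to $A'\setminus S$. Let $xy$ be its first arc leaving $L$. By (a), $v$ reaches $x$ in $G$. In (b) we kept either $xy$ or $k$ arcs from $x$ to $V\setminus L$. In both cases $G$ contains an arc from $x$ to $V\setminus L$. By Step 3, $v$ is not bad. ∎

Now reverse all arcs and the vertex order. This exchanges $A,L$ with $A',L'$, and it preserves (1), (2) and the properties of $H$ given by Lemma 3. So, with the same $P$ and $H$, the mirror image of (a)–(c) gives a set $E^-$ of arcs of $T$ with the following property: whenever $|S|<k$, every vertex of $(P\cup H\cup E^-)-S$ can be reached in that digraph from each vertex of $A'\setminus S$.

Let $D=P\cup H\cup E^+\cup E^-$. Suppose that $|S|<k$ and $u,v\in V\setminus S$. One of the $k$ paths of $P$ avoids $S$; say it runs from $a\in A$ to $a'\in A'$. In $D-S$, the vertex $u$ reaches $a$, which reaches $a'$, which reaches $v$. Hence $D$ is $k$-strong.

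### Counting the arcs

In $P\cup H$, the vertices of $X\cup Y$ have out-degree at most $k$, and the other $8k$ vertices have out-degree at most $1$. So $P\cup H$ has at most $k(n-8k)+8k$ arcs.

Next we count the paths chosen in (c).

- The vertices of $L'$ contribute at most $4k^2$ paths.
- By Lemma 3, the vertices of $Y$ contribute at most $\sum_{v\in Y}\big(k-d_H^+(v)\big)\le k(k+2)$ paths.
- A non-exempt $v\in X$ has $k-d_H^+(v)\le2\big(k-1-d_H^+(v)\big)$. By Lemma 3, the vertices of $X$ therefore contribute at most $2(k-1)(k+1)$ paths.

This makes at most $7k^2+2k-2$ paths, each with at most two arcs. Thus

$$
|E^+|\le\binom{7k}{2}+4k^2+2(7k^2+2k-2)=\frac{85k^2+k-8}{2},
$$

and the same bound holds for $E^-$. Altogether $D$ has at most

$$
kn+77k^2+9k-8\le kn+80k^2
$$

arcs. The last inequality holds because $3k^2-9k+8=3(k-1)(k-2)+2>0$.

### The algorithm

The construction uses three local median orders, one maximum-flow computation followed by at most $n$ shortcuts, $2k-1$ maximum bipartite matchings, and at most $2n$ greedy fans. Each of these takes time polynomial in $n$, and $k<n$. This completes the proof of the theorem. ∎

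## 4. Semicomplete digraphs

A digraph is *semicomplete* if every two vertices are joined by an arc in at least one direction. Kang's bound $kn+800k^2$ also holds for these digraphs [5]. Our proof extends to them directly.

**Corollary.** *Every $k$-strong semicomplete digraph $K$ on $n$ vertices has a $k$-strong spanning subgraph with at most $kn+96k^2$ arcs.*

*Proof.* If $n<8k$, then $K$ has fewer than $8kn<kn+56k^2$ arcs. Otherwise let $T$ be any spanning tournament of $K$. Lemmas 1–3 make no connectivity assumption, and Section 3 uses connectivity only to find $P$ and in Step 4.

Choose $P$ in $K$, with no shortcuts in $K$, and choose the arcs in (b) from $K$. Add to (a) the at most $\binom{4k}{2}<8k^2$ arcs of $K[L]$ that are not in $T$. Make the same changes for $E^-$. Step 4 now applies to a path in $K-S$, the other steps are unchanged, and the count increases by less than $16k^2$. ∎

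## References

[1] J. Bang-Jensen, Problems and conjectures concerning connectivity, paths, trees and cycles in tournament-like digraphs, *Discrete Math.* 309 (2009), 5655–5667.

[2] J. Bang-Jensen, J. Huang and A. Yeo, Spanning $k$-arc-strong subdigraphs with few arcs in $k$-arc-strong tournaments, *J. Graph Theory* 46 (2004), 265–284.

[3] A. Benford and R. Montgomery, Trees with few leaves in tournaments, arXiv:2103.06229 (2021).

[4] F. Havet and S. Thomassé, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, *J. Graph Theory* 35 (2000), 244–256.

[5] D. Y. Kang, Sparse highly connected spanning subgraphs in dense directed graphs, *Combin. Probab. Comput.*; arXiv:1801.01795 (2018).

[6] D. Y. Kang, J. Kim, Y. Kim and G. Suh, Sparse spanning $k$-connected subgraphs in tournaments, *SIAM J. Discrete Math.* 31 (2017); arXiv:1603.02474.

[7] J. Zhou, J. Bang-Jensen and J. Yan, Sparse spanning $k$-strong oriented subdigraphs in split digraphs, arXiv:2608.11578 (2026).
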